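\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Wr}{\mathscr{W}}

\begin{document}
\title{Analytic continuation of perturbed Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_m$ be the realization of $-\partial_x^2+(m^2-\frac14)\frac1{x^2}+Q(x)$ on $L^2]0,\infty[$ with the boundary condition $x^{\frac12+m}$. Derezi\'nski and Faupin proved that $H_m$ is holomorphic for $\Re(m)>-\frac\varepsilon2$ if $x^{1-\varepsilon}Q$ is integrable near $0$, $0<\varepsilon<2$. For a larger class of complex potentials we determine exactly where $H_m$ and the associated eigensolutions can be continued. The answer is given by the Mellin transform of a nonlinear transform of $Q$. For $\Re(m)>-\varepsilon$ it reduces to the Mellin transform of $Q$ itself. We then show that the singularities can be prescribed. In particular, both open problems posed by Derezi\'nski and Faupin have negative answers.
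\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em Bessel operator} $-\partial_x^2+(m^2-\frac14)x^{-2}$ depends only on $m^2$, but its natural boundary condition at zero, $x^{\frac12+m}$, depends on $m$. The resulting closed operators on $L^2]0,\infty[$ form a holomorphic family on $\{\Re(m)>-1\}$ \cite{BDG}. We ask how much of this half-plane survives for the {\em perturbed Bessel operator}
\[
L_{m^2}:=-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}+Q(x),
\]
where $Q\in L^1_{\rm loc}]0,\infty[$ is complex valued. We first recall what is known.

\subsection{Basic facts about perturbed Bessel operators}

Our reference is the paper \cite{DF} of Derezi\'nski and Faupin. Whenever closed operators are discussed, $Q$ is assumed to be integrable near $\infty$. For $\varepsilon\ge0$ we write
\[
Q\in\sL_\varepsilon\ \text{ if }\int_0^1x^{1-\varepsilon}|Q|\,\d x<\infty,\qquad
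Q\in\sL_{\varepsilon,\ln^j}\ \text{ if }\int_0^1x^{1-\varepsilon}(1+|\ln x|^j)|Q|\,\d x<\infty.
\]
Let $Q\in\sL_\varepsilon$ with $\varepsilon>0$. Then the equation
\begin{equation}\label{eigen}
L_{m^2}f=-k^2f
\end{equation}
has a distinguished solution $u_m(x,k)\sim x^{\frac12+m}/\Gamma(1+m)$, holomorphic for $\Re(m)>-\frac\varepsilon2$ \cite[Propositions 3.6, 3.8]{DF}. It defines a realization $H_m$ of $L_{m^2}$, said to have {\em pure boundary conditions}. If $\varepsilon<2$, then $m\mapsto H_m$ is holomorphic for $\Re(m)>-\frac\varepsilon2$ and continuous up to the boundary. For $\varepsilon=0$ this is proved under the assumption $Q\in\sL_{0,\ln^2}$ \cite[Theorem 6.11]{DF}.

Two questions are left open there.
\begin{itemize}
\item \cite[Open Problem 1.6]{DF}. If $Q\in\sL_\varepsilon$, $\varepsilon>0$, must $m\mapsto u_m(x,k)$ have a holomorphic or meromorphic continuation to $\C$?
\item \cite[Open Problem 1.13]{DF}. If $Q\in\sL_{0,\ln}$, must $m\mapsto H_m$ have a holomorphic or meromorphic continuation to $\{\Re(m)>-1\}$?
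\end{itemize}

\subsection{Overview of main results}

Our assumptions involve only the primitive
\[
\sigma_Q(x):=\lim_{\delta\searrow0}\int_\delta^xyQ(y)\,\d y .
\]
We write $Q\in\sM_\varepsilon$ if this limit exists and
\[
\int_0^1x^{-\varepsilon}|\sigma_Q|\frac{\d x}x<\infty\quad(\varepsilon>0),\qquad
\int_0^1\big(|\sigma_Q|+|\ln x||\sigma_Q|^2\big)\frac{\d x}x<\infty\quad(\varepsilon=0).
\]
The class $\sM_0$ contains $\sL_{0,\ln}$, and $\sM_\varepsilon$ is strictly larger than $\sL_\varepsilon$ for $\varepsilon>0$; see Subsection \ref{hyp}.

Let $Q\in\sM_0$ and $\Re(m)\ge0$. We will see that \eqref{eigen} has a unique solution $\varphi_m(x,k)\sim x^{\frac12+m}$, so that $u_m=\varphi_m/\Gamma(1+m)$. We define $H_m$ as the restriction of $L^{\max}_{m^2}$ by the condition $\Wr(\varphi_m(\cdot,0),f;0)=0$ if $\Re(m)<1$, and as $L_{m^2}^{\max}$ if $\Re(m)\ge1$. Under the assumptions of \cite{DF} this is the same operator as there, by the proof of \cite[Theorem 6.8]{DF}.

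In Section \ref{sec:symbol} we associate with $Q$ a function $F_Q\in L^1(]0,a[,\frac{\d x}x)$, where $a$ is small. We call
\begin{equation}\label{symbol}
S_Q(m):=\int_0^aF_Q(x)x^{2m-1}\d x,\qquad\Re(m)\ge0,
\end{equation}
the {\em symbol} of $Q$. A change of $a$ adds an entire function to it. The symbol contains all obstructions to the continuation.

\begin{theorem}\label{thm:main}
Let $Q\in\sM_0$, and let $\Omega\subset\C$ be a connected open set containing $\{\Re(m)>0\}$.
\begin{enumerate}
\item Let $k\in\C$. The functions $m\mapsto\varphi_m(x,k)$, $x>0$, all extend holomorphically, resp.\ meromorphically, to $\Omega$ if and only if $S_{Q+k^2}$ does. For small $x$ they have the same poles as $S_{Q+k^2}$, with the same orders.
\item The map $m\mapsto H_m$ extends to a holomorphic family of closed operators on $\Omega$ if and only if $\Omega\subset\{\Re(m)>-1\}$ and $S_Q$ extends meromorphically to $\Omega$. In this case, for $m\in\Omega$ with $\Re(m)<0$, we have $H_m=H_{-m}$ if and only if $m$ is a pole of $S_Q$.
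\end{enumerate}
\end{theorem}

The next theorem explains how to find the singularities of $S_Q$. As in \cite{DF}, {\em regular} means continuous, and holomorphic in the interior.

\begin{theorem}\label{thm:symbol}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $Q_1,Q_2\in\sM_0$. Then $Q_1-Q_2\in\sM_\varepsilon$ if and only if $\int_0^ax^{-1-\varepsilon}|F_{Q_1}-F_{Q_2}|\,\d x<\infty$. In this case $S_{Q_1}-S_{Q_2}$ is regular on $\{\Re(m)\ge-\frac\varepsilon2\}$.
\item Suppose that $\sigma_Q(x)=\mathcal O(x^\varepsilon)$, which holds if $Q\in\sL_\varepsilon$. There are iterated integrals $F_Q^{(j)}$, homogeneous of degree $j$ in $Q$, with
\[
F_Q^{(1)}(x)=\sigma_Q(x),\qquad F_Q^{(2)}(x)=-\int_0^x\sigma_Q(y)^2\frac{\d y}y,
\]
such that, for every $n$, the function $S_Q(m)-\sum_{j=1}^n\int_0^aF_Q^{(j)}(x)x^{2m-1}\d x$ is holomorphic on $\{\Re(m)>-\frac{(n+1)\varepsilon}2\}$.
\end{enumerate}
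\end{theorem}

In particular, for $Q\in\sL_\varepsilon$, finitely many integrals of $Q$ decide the continuation of $H_m$ in the whole of $\{\Re(m)>-1\}$. Here are the simplest cases. We set $\cM Q(m):=\int_0^1x^{1+2m}Q(x)\,\d x$, understood as an improper integral.

\begin{corollary}\label{cor:pos}\ 
\begin{enumerate}
\item Let $Q\in\sM_\varepsilon$, $\varepsilon\ge0$. Then $m\mapsto u_m(x,k)$ is regular on $\{\Re(m)\ge-\frac\varepsilon2\}$. If $\varepsilon<2$, so is $m\mapsto H_m$.
\item Let $Q\in\sL_\varepsilon$, $\varepsilon>0$, and let $\Omega$ be as in Theorem \ref{thm:main}, with $\Omega\subset\{\Re(m)>-1\}$. If $\Omega\subset\{\Re(m)>-\varepsilon\}$, then $H_m$ extends holomorphically to $\Omega$ if and only if $\cM Q$ extends meromorphically to $\Omega$. If $\Omega\subset\{\Re(m)>-\frac{3\varepsilon}2\}$, the same holds with $\cM(Q-x^{-2}\sigma_Q^2)$ in place of $\cM Q$.
\end{enumerate}
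\end{corollary}

Part (i) gives the conclusion of \cite[Theorem 6.11(i)]{DF} under a weaker assumption, and saves one logarithm at $m=0$. Part (ii) settles the case $\varepsilon\ge1$ by a condition linear in $Q$. The bound $-\varepsilon$ for this linear condition is optimal (Example \ref{ex:sharp}).

Conversely, the symbol is essentially arbitrary.

\begin{theorem}\label{thm:real}
Let $\varepsilon\ge0$. Let $g$ be holomorphic on $\{\Re(m)>-\frac\varepsilon2\}$, and suppose that $g,g',\dots,g^{(4)}$ extend continuously to the boundary. Then there exists a smooth $Q\in\sL_{\varepsilon,\ln^2}$, vanishing for $x\ge1$, such that $S_Q-g$ is entire. If $g(\bar m)=\overline{g(m)}$, then $Q$ can be chosen real.
\end{theorem}

\begin{corollary}\label{cor:neg}
Let $\varepsilon\ge0$.
\begin{enumerate}
\item There exists a real smooth $Q\in\sL_{\varepsilon,\ln^2}$, vanishing for $x\ge1$, with the following properties. For all $x>0$ and $k\in\C$, the function $m\mapsto u_m(x,k)$ has no meromorphic continuation across any point of the line $\Re(m)=-\frac\varepsilon2$. If $\varepsilon<2$, then $H_m$ has no holomorphic continuation across any point of this line.
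\item Let $\Omega$ be open and connected, with $\{\Re(m)\ge-\frac\varepsilon2\}\subset\Omega\subset\{\Re(m)>-1\}$. Let $P\subset\Omega\cap\{\Re(m)<-\frac\varepsilon2\}$ have no accumulation point in $\Omega$. Then there exists $Q\in\sL_{\varepsilon,\ln^2}$ such that $H_m$ extends holomorphically to $\Omega$ and to no larger connected open subset of $\C$, and $P=\{m\in\Omega\mid\Re(m)<0,\ H_m=H_{-m}\}$.
\end{enumerate}
\end{corollary}

A meromorphic family is holomorphic outside a discrete set. Hence (i) answers both open problems in the negative, in both of their versions.

\subsection{Comparison with the literature}

The closest work is \cite{DF}, whose description of boundary conditions, based on \cite{DG}, we use. One case treated there lies outside our results: if $Q\in\sL_0\setminus\sM_0$, then \cite{DF} still gives $H_m$ on $\{\Re(m)\ge0,\ m\ne0\}$, and we say nothing about its continuation. For $Q=0$, the obstruction at $\Re(m)=-1$ goes back to \cite[Lemma 4.4]{BDG}.

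The idea that singularities in the left half of the angular momentum plane reflect the behavior of the potential at the origin, and its Mellin transform, comes from Regge theory \cite{Fr,New}. Conditions on a primitive of an oscillating singular potential were used by Baeteman and Chadan \cite{BC}.

In the variable $t=-\ln x$ we deal with the continuation of a Jost solution, and $F_Q$ is a version of the Marchenko kernel \cite{Mar}. The passage through a Riccati equation to a first order system is taken from the scattering theory of Miura potentials; see Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP}, who treat real potentials on the line.

Theorem \ref{thm:symbol} has discrete, self-adjoint predecessors. The equivalence between exponential decay and analyticity is due to Nevai and Totik \cite{NT} for Verblunsky coefficients, and to Damanik and Simon \cite{DS} for Jacobi matrices. Simon, and Deift and \"Ostensson \cite{DO}, showed that the Born term determines the singularities in an annulus of doubled, resp.\ tripled, logarithmic width. Simon \cite{S1,S2} also characterized the entire meromorphic case.

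To our knowledge, the necessary and sufficient condition for the continuation of $H_m$, the realization of arbitrary singularities, and the answers to the two problems are new.

\subsection{Notations}

We write $\langle f|g\rangle=\int_0^\infty fg\,\d x$ and $\Wr(f,g;x)=f(x)\partial_xg(x)-\partial_xf(x)g(x)$. The limit of the Wronskian at $0$ is $\Wr(f,g;0)$, and $x$ is omitted when the Wronskian is constant. The space of solutions of \eqref{eigen} is $\cN(L_{m^2}+k^2)$. The operator $L_{m^2}^{\max}$ has the domain $\{f\in L^2\mid L_{m^2}f\in L^2\}$. The subspace $\cD_{\rm c}$ of its elements with compact support in $]0,\infty[$ does not depend on $m$, and $L_{m^2}^{\min}$ is the closure of the restriction to $\cD_{\rm c}$.

Following \cite[Appendix B]{DF}, a family of closed operators $K_z$ is {\em holomorphic} if near each $z_0$ the resolvent $(K_z-\lambda)^{-1}$ exists and is holomorphic in $z$, for some $\lambda$. By the resolvent identity, any $\lambda$ in the resolvent set of $K_{z_0}$ will then do. Continuity is meant in the norm resolvent sense.

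\subsection{Hypotheses}\label{hyp}

The classes $\sM_\varepsilon$ are vector spaces decreasing in $\varepsilon$, and they contain the constants if $\varepsilon<2$. Fubini's theorem gives $\sL_\varepsilon\subset\sM_\varepsilon$ for $\varepsilon>0$. It also gives $\sL_{0,\ln}\subset\sM_0$, since $\sigma_Q(x)\ln x$ is then bounded near $0$.

For example, let $Q(x)=x^{-b}\sin(x^{-c})$ near zero, with $c>0$. An integration by parts shows that $Q\in\sM_\varepsilon$ for $0\le\varepsilon<2-b+c$, whereas $Q\in\sL_\varepsilon$ requires $\varepsilon<2-b$.

From now on $Q\in\sM_0$.

\section{Solutions of the perturbed eigenequation near the origin}

In this section we construct $\varphi_m$. Since $Q+k^2\in\sM_0$, it is enough to do this for $k=0$, and we write $\varphi_m=\varphi_m(\cdot,0)$. Set
\[
x=\e^{-t},\qquad f(x)=x^{\frac12}\psi(t),\qquad q(t)=x^2Q(x),\qquad\tau(t)=\sigma_Q(x).
\]
For functions of $t$, the prime denotes $\partial_t$. We have $\tau'=-q$ and $\tau(t)\to0$ as $t\to\infty$. The equation $L_{m^2}f=0$ becomes
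\begin{equation}\label{schr}
\psi''=(m^2+q)\psi .
\end{equation}
We fix $T\ge0$ so large that
\begin{equation}\label{small}
\int_T^\infty\big(|\tau|+(1+t-T)|\tau|^2\big)\d t\le\frac1{100},
\end{equation}
and put $a=\e^{-T}$. For a nondecreasing weight $\omega\ge1$ we set $\|h\|_\omega:=\int_T^\infty\omega|h|\,\d t$. We write $\|h\|$ if $\omega=1$.

\subsection{The Riccati equation}

\begin{lemma}\label{lem:ric}
The equation $r^2-r'=q$ has exactly one locally absolutely continuous solution $r\in L^1]T,\infty[$. It satisfies $\|r\|\le\frac18$ and
\begin{equation}\label{ric}
r(t)=\tau(t)-\int_t^\infty r(s)^2\d s .
\end{equation}
In particular, $r$ is bounded and tends to $0$.
\end{lemma}

\begin{proof}
We look for $\rho=\tau-r$ as a fixed point of $\mathcal T\rho(t):=\int_t^\infty(\tau-\rho)^2\d s$. We use continuous functions with the norm $[\rho]:=\|\rho\|+\sup_{t\ge T}(1+t-T)|\rho(t)|$. Since $[\int_\cdot^\infty h]\le2\int_T^\infty(1+s-T)|h|\,\d s$, condition \eqref{small} gives
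\[
[\mathcal T\rho]\le\tfrac4{100}+4[\rho]^2,\qquad
[\mathcal T\rho_1-\mathcal T\rho_2]\le2\big(\tfrac2{100}+[\rho_1]+[\rho_2]\big)[\rho_1-\rho_2].
\]
So $\mathcal T$ is a contraction of the ball $[\rho]\le\frac1{10}$, and $\|r\|\le\frac1{100}+\frac1{10}$.

The difference of two integrable solutions equals $c\exp\int_T^t(r_1+r_2)$. It is integrable only if $c=0$.
\end{proof}

\subsection{Principal solutions}

Consider the system
\begin{equation}\label{ZS}
\alpha'=-r\e^{2mt}\beta,\qquad\beta'=-r\e^{-2mt}\alpha .
\end{equation}
If $(\alpha,\beta)$ solves it, then
\begin{equation}\label{psi}
\psi:=\e^{-mt}\alpha+\e^{mt}\beta\quad\text{satisfies}\quad\psi'+r\psi=-m(\e^{-mt}\alpha-\e^{mt}\beta).
\end{equation}
One more differentiation, together with $r^2-r'=q$, shows that $\psi$ solves \eqref{schr}.

For $\Re(m)\ge0$ and $t\ge T$ set
\[
I_n(t,m):=\int_{t<s_1<\dots<s_n}r(s_1)\cdots r(s_n)\,\e^{-2m(s_n-s_{n-1}+\dots\pm s_1)}\d s_1\cdots\d s_n,
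\]
\begin{equation}\label{series}
\alpha(t,m):=1+\sum_{n\ge1}I_{2n}(t,m),\qquad\beta(t,m):=\sum_{n\ge0}I_{2n+1}(t,m).
\end{equation}
The alternating sum in the exponent is $\ge0$ for even $n$, and $\ge t$ for odd $n$. Therefore the series converge and
\begin{equation}\label{ab}
|\alpha(t,m)-1|+|\e^{2mt}\beta(t,m)|\le\exp\Big(\int_t^\infty|r|\Big)-1<\frac17 .
\end{equation}
They solve \eqref{ZS} and are regular on $\{\Re(m)\ge0\}$. Let $\psi_m$ be given by \eqref{psi} and \eqref{series}. Let $\varphi_m$ be the element of $\cN(L_{m^2})$ equal to $x^{\frac12}\psi_m(t)$ for $x\le a$.

\begin{proposition}\label{prop:phi}
Let $\Re(m)\ge0$. Then $\varphi_m$ is the only element of $\cN(L_{m^2})$ such that $x^{-\frac12-m}\varphi_m(x)\to1$ as $x\to0$. It has no zeros in $]0,a]$, and $m\mapsto\varphi_m(x),\partial_x\varphi_m(x)$ are regular. If $\Re(m)>0$, every solution independent of $\varphi_m$ is asymptotic to $cx^{\frac12-m}$ with $c\ne0$. If $\Re(m)=0$, then $\Wr(\varphi_m,\varphi_{-m})=-2m$.
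\end{proposition}

\begin{proof}
By \eqref{psi} and \eqref{ab}, $\e^{mt}\psi_m\to1$, $\e^{mt}\psi_m'\to-m$ and $\psi_m\ne0$. This also gives the Wronskian. The second solution $\psi_m\int_T^t\psi_m^{-2}$ is asymptotic to $\e^{mt}/(2m)$ if $\Re(m)>0$, and to $t$ if $m=0$. For the remaining $m$, the functions $\psi_{\pm m}$ form a basis. In every case no nonzero solution is $o(\e^{-\Re(m)t})$, which proves uniqueness. Regularity follows from that of the Cauchy data at $a$.
\end{proof}

\subsection{The forward Green's operator}

For $m\in\C$, let $h^1_m,h^2_m\in\cN(L_{m^2})$ have the Cauchy data $(1,0)$ and $(0,1)$ at $a$. They are entire in $m$. The forward Green's operator of $L_{m^2}$ is
\[
G_\to g(x):=h_m^1(x)\int_0^xh_m^2g\,\d y-h_m^2(x)\int_0^xh_m^1g\,\d y .
\]
It is a right inverse of $L_{m^2}$. Its kernel is the same for every basis with Wronskian $1$.

\begin{lemma}\label{lem:green}
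Let $b,\delta>0$.
\begin{enumerate}
\item We have $|h_m^j(x)|\le Cx^{\frac12-|\Re(m)|-\delta}$ on $]0,b]$, locally uniformly in $m\in\C$.
\item For $|\Re(m)|<1$, the operator $U_m(k):=(1+k^2G_\to)^{-1}$ is bounded on $L^2]0,b[$ and holomorphic in $(m,k^2)$. It maps $\cN(L_{m^2})$ bijectively onto $\cN(L_{m^2}+k^2)$.
\item For $\Re(m)\ge0$, the function $\varphi_m(\cdot,k)$ is entire in $k^2$. If also $\Re(m)<1$, it equals $U_m(k)\varphi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\eta=\psi'+r\psi$, equation \eqref{schr} reads $\psi'=\eta-r\psi$, $\eta'=m^2\psi+r\eta$. For $r=0$ the propagator is $\mathcal O(\e^{(|\Re(m)|+\delta)t})$, locally uniformly in $m$. Since $r\in L^1$, Gronwall's lemma gives the same bound in general.

(ii) By (i), $G_\to$ is a Hilbert--Schmidt Volterra operator depending holomorphically on $m$. In particular it is quasinilpotent. The last claim follows from $L_{m^2}(1+k^2G_\to)=L_{m^2}+k^2$, both spaces of solutions being two-dimensional.

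(iii) Write $G_\to$ in a basis containing $\varphi_m$, and use (i) with $\delta=1$. With $\mu=\Re(m)$ we get $|G_\to(x,y)|y^{\frac12+\mu}\le Cx^{\frac12+\mu}$ for $y<x\le b$. Hence $|G_\to^n\varphi_m(x)|\le C^{n+1}x^{n+\frac12+\mu}/n!$. The series $\sum_n(-k^2G_\to)^n\varphi_m$ therefore converges, solves \eqref{eigen} and is asymptotic to $x^{\frac12+m}$.
\end{proof}

\section{The symbol}\label{sec:symbol}

In this section we define $F_Q$, and we prove Theorems \ref{thm:main}(i) and \ref{thm:symbol}.

\subsection{A nonlinear transform}

Let $\mathbb B:=\{r\in L^1]T,\infty[\ \mid\|r\|\le\frac14\}$. The series \eqref{series} make sense for every $r\in\mathbb B$. Taking the alternating sum in $I_{2n}$ as one of the integration variables, we obtain
\[
\alpha(t,m)=1+\int_0^\infty A_t(y)\e^{-2my}\d y,\qquad\|A_t\|_{L^1}\le\cosh\tfrac14-1<\tfrac1{30}.
\]
The map $t\mapsto A_t\in L^1]0,\infty[$ is continuous. Using convolution powers, set $C_t:=\sum_{j\ge1}(j+1)(-A_t)^{*j}$. Then
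\begin{equation}\label{Ct}
\alpha(t,m)^{-2}=1+\int_0^\infty C_t(y)\e^{-2my}\d y,\qquad\|C_t\|_{L^1}\le\big(\tfrac{30}{29}\big)^2-1<\tfrac1{10}.
\end{equation}
We define
\begin{equation}\label{Phi}
\Phi(r)(s):=\int_s^\infty r(t)C_t(t-s)\,\d t,\qquad s>T .
\end{equation}

\begin{lemma}\label{lem:Phi}
The map $\Phi:\mathbb B\to L^1]T,\infty[$ is holomorphic in the interior of $\mathbb B$, and its Taylor series starts with a cubic term. The restriction of $\Phi(r)$ to $]s,\infty[$ depends only on the restriction of $r$ to $]s,\infty[$, and $\Phi$ commutes with $r\mapsto r(\cdot+h)$ for $h\ge0$. For $r_j\in\mathbb B$, $F_j=r_j+\Phi(r_j)$, and every nondecreasing weight $\omega\ge1$,
\begin{gather}
\|\Phi(r_1)-\Phi(r_2)\|_\omega\le\tfrac12\|r_1-r_2\|_\omega,\label{contr}\\
\tfrac12\|r_1-r_2\|_\omega\le\|F_1-F_2\|_\omega\le\tfrac32\|r_1-r_2\|_\omega .\label{bilip}
\end{gather}
Infinite values are allowed.
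\end{lemma}

\begin{proof}
The map $\Phi$ is a uniformly convergent sum of continuous homogeneous polynomials in $r$, of degrees $3,5,\dots$. The function $A_t$ involves $r$ only on $]t,\infty[$, and its exponents involve only differences of the $s_j$. This proves the first two sentences.

Let $\Delta(t)=\int_t^\infty|r_1-r_2|$. The function $|\prod_jr_1(s_j)-\prod_jr_2(s_j)|$ of $2n$ variables is symmetric. Its integral over $\{t<s_1<\dots<s_{2n}\}$ is therefore at most $2n\,4^{1-2n}\Delta(t)/(2n)!$. Summing over $n$, and then over $j$ in the definition of $C_t$, we get
\[
\|A_t[r_1]-A_t[r_2]\|_{L^1}\le\sinh(\tfrac14)\Delta(t),\qquad
\|C_t[r_1]-C_t[r_2]\|_{L^1}\le2\big(\tfrac{30}{29}\big)^3\sinh(\tfrac14)\Delta(t)\le\Delta(t).
\]
In \eqref{Phi} we have $\omega(s)\le\omega(t)$. Moreover $\omega(t)\Delta(t)\le\|r_1-r_2\|_\omega$. Hence
\[
\|\Phi(r_1)-\Phi(r_2)\|_\omega\le\int_T^\infty\omega\big(\tfrac1{10}|r_1-r_2|+|r_2|\Delta\big)\d t\le\big(\tfrac1{10}+\tfrac14\big)\|r_1-r_2\|_\omega .
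\]
This is \eqref{contr}. It implies \eqref{bilip} for the bounded weights $\min(\omega,n)$, and we let $n\to\infty$.
\end{proof}

Now let $r$ be as in Lemma \ref{lem:ric}. We define
\[
F:=r+\Phi(r),\qquad F_Q(\e^{-t}):=F(t).
\]
Then \eqref{symbol} becomes $S_Q(m)=\int_T^\infty F(t)\e^{-2mt}\d t$. By Lemmas \ref{lem:ric} and \ref{lem:Phi}, increasing $T$ only restricts $F$, and the germ of $F_Q$ at $0$ depends only on that of $Q$.

\subsection{The connection formula}

\begin{proposition}\label{prop:conn}
There exist $\tilde\varphi_m\in\cN(L_{m^2})$, whose Cauchy data are regular on $\{\Re(m)\le0\}$, such that $\Wr(\tilde\varphi_m,\varphi_{-m})=-2m$ and
\begin{equation}\label{conn}
\varphi_m=\tilde\varphi_m+S_Q(m)\varphi_{-m},\qquad\Re(m)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\alpha^*(t,m):=\alpha(t,-m)$ and $\beta^*(t,m):=\beta(t,-m)$. These functions are regular on $\{\Re(m)\le0\}$. The pair $(\beta^*,\alpha^*)$ solves \eqref{ZS}, and corresponds to $\psi_{-m}$ under \eqref{psi}.

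Let $\Re(m)=0$. The system \eqref{ZS} has zero trace, so its determinant is constant. Letting $t\to\infty$, we find
\begin{equation}\label{det}
\alpha\alpha^*-\beta\beta^*=1 .
\end{equation}
Consequently $(\beta/\alpha^*)'=-r\e^{-2mt}(\alpha^*)^{-2}$. We integrate this identity, insert \eqref{Ct} and substitute $s=t-y$. The result is
\begin{equation}\label{refl}
\frac{\beta(T,m)}{\alpha^*(T,m)}=S_Q(m)+E(m),\qquad
E(m):=\int_{-\infty}^T\e^{-2ms}\int_T^\infty r(t)C_t(t-s)\,\d t\,\d s .
\end{equation}
The inner integral is an integrable function of $s$. Hence $E$ is regular on $\{\Re(m)\le0\}$.

By \eqref{det}, at $t=T$ we have
\[
(\alpha,\beta)=\frac1{\alpha^*}(1,0)+\frac\beta{\alpha^*}(\beta^*,\alpha^*).
\]
Let $\chi_m\in\cN(L_{m^2})$ correspond to the solution of \eqref{ZS} equal to $(1,0)$ at $T$. It is entire in $m$. Then \eqref{conn} holds with
\[
\tilde\varphi_m:=\frac{\chi_m}{\alpha^*(T,m)}+E(m)\varphi_{-m}.
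\]
Finally, $\Wr(\tilde\varphi_m,\varphi_{-m})+2m$ is regular on $\{\Re(m)\le0\}$ and vanishes on the imaginary axis. By the reflection principle it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Replacing $Q$ by $Q+k^2$, we may assume that $k=0$. The functions $S_Q$ and $\varphi_m(x)$ are continuous on $\{\Re(m)\ge0\}$. So a meromorphic extension of either one has no poles on the imaginary axis, and takes the given values there.

If $S_Q$ extends, then the right hand side of \eqref{conn} is meromorphic on $\Omega\cap\{\Re(m)<0\}$ and continuous up to the axis. By Morera's theorem it extends $\varphi_m(x)$. The same is true of the derivative in $x$.

Conversely, suppose that $\varphi_m(x)$ extends for some $x\le a$. Since $\varphi_{-m}(x)\ne0$ for $\Re(m)\le0$, the formula
\begin{equation}\label{inverse}
S_Q(m)=\frac{\varphi_m(x)-\tilde\varphi_m(x)}{\varphi_{-m}(x)}
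\end{equation}
extends $S_Q$ in the same way. It also shows that the poles and their orders agree.
\end{proof}

\subsection{Dependence on the perturbation}

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
(i) Choose a common $T$ for $Q_1$ and $Q_2$, and let $\omega=\e^{\varepsilon t}$. Set $p=r_1+r_2$, which is bounded and integrable, and $d=(\tau_1-\tau_2)-(r_1-r_2)$. By \eqref{ric}, $d(t)=\int_t^\infty p\,(r_1-r_2)\,\d s$. Thus $d'=pd-p(\tau_1-\tau_2)$ and $d\to0$, so that also
\[
d(t)=\int_t^\infty\exp\Big(-\int_t^sp\Big)p(s)\,(\tau_1-\tau_2)(s)\,\d s .
\]
We have $\|\int_\cdot^\infty h\|_\omega\le\varepsilon^{-1}\|h\|_\omega$. The two formulas for $d$ therefore show that $\|\tau_1-\tau_2\|_\omega<\infty$ if and only if $\|r_1-r_2\|_\omega<\infty$. By \eqref{bilip}, this is equivalent to $\|F_1-F_2\|_\omega<\infty$. The regularity of $S_{Q_1}-S_{Q_2}$ is then clear.

(ii) There is $c>0$ such that, for every $T'\ge T$, the potential $\lambda Q$ satisfies \eqref{small} on $]T',\infty[$ whenever $|\lambda|\le c\e^{\varepsilon T'}$. The iteration in Lemma \ref{lem:ric} converges uniformly in such $\lambda$. Hence the function $F$ of $\lambda Q$, as an element of $L^1]T',\infty[$, is holomorphic in this disc and has norm at most $1$.

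Let $F^{(j)}$ be its Taylor coefficients at $\lambda=0$. They do not depend on $T'$, and each is obtained from finitely many iterations of \eqref{ric} and finitely many terms of $\Phi$. Since $\Phi$ starts with a cubic term, $F^{(1)}=\tau$ and $F^{(2)}(t)=-\int_t^\infty\tau^2$. Once $c\e^{\varepsilon T'}\ge2$, Cauchy's inequalities give
\[
\int_{T'}^\infty\Big|F-\sum_{j=1}^nF^{(j)}\Big|\d t\le2\big(c\e^{\varepsilon T'}\big)^{-n-1}.
\]
So the remainder is integrable with the weight $\e^{\delta t}$ for every $\delta<(n+1)\varepsilon$.
\end{proof}

The following lemma controls the dependence on the energy.

\begin{lemma}\label{lem:k}
Let $k\in\C$. The function $S_{k^2}(m)/\Gamma(1+m)$ is entire, and $S_{Q+k^2}-S_Q$ is holomorphic on $\{\Re(m)>-1\}$. If $\sigma_Q=\mathcal O(x^\varepsilon)$, $\varepsilon>0$, then $S_{Q+k^2}-S_Q$ is meromorphic on $\{\Re(m)>-1-\frac\varepsilon2\}$.
\end{lemma}

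\begin{proof}
For $Q=0$, the function $\varphi_m(x,k)/\Gamma(1+m)=\sum_n\frac{(kx/2)^{2n}x^{1/2+m}}{n!\,\Gamma(m+n+1)}$ is entire in $m$. So the first claim follows from Theorem \ref{thm:main}(i). The second follows from Theorem \ref{thm:symbol}(i).

For the third, argue as in the last proof with two parameters. In $L^1]T',\infty[$, the function $F_{\lambda Q+\mu k^2}-F_{\lambda Q}-F_{\mu k^2}$ of the variable $t$ is holomorphic and bounded by $3$ for $|\lambda|\le c\e^{\varepsilon T'}$, $|\mu|\le c\e^{2T'}$. It vanishes if $\lambda\mu=0$. By the Schwarz lemma, its norm at $\lambda=\mu=1$ is $\mathcal O(\e^{-(\varepsilon+2)T'})$. Thus $S_{Q+k^2}-S_Q-S_{k^2}$ is holomorphic for $\Re(m)>-1-\frac\varepsilon2$.
\end{proof}

\section{Closed realizations of $L_{m^2}$}

In this section $Q\in\sM_0$ is integrable near $\infty$. We show that holomorphic families of realizations are the same as holomorphic families of boundary conditions, and we deduce Theorem \ref{thm:main}(ii).

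\subsection{Boundary conditions}

We use the following facts, valid for any locally integrable potential that is integrable near $\infty$; see \cite{DG} and \cite[Subsections 6.1, 6.2]{DF}. The transpose of $L^{\min}$ with respect to $\langle\cdot|\cdot\rangle$ is $L^{\max}$. If all elements of $\cN(L)$ are square integrable near $0$, then $f\mapsto\Wr(f,\cdot;0)$ is an isomorphism of $\cN(L)$ onto the dual of $\cD(L^{\max})/\cD(L^{\min})$. Otherwise $L^{\min}=L^{\max}$.

By Lemma \ref{lem:green}(i) and Proposition \ref{prop:phi}, the first case occurs for $L_{m^2}$ exactly when $|\Re(m)|<1$. The operators strictly between $L_{m^2}^{\min}$ and $L_{m^2}^{\max}$ then correspond bijectively to the lines $\ell=\C f\subset\cN(L_{m^2})$:
\[
\cD\big(H(m,\ell)\big):=\{g\in\cD(L_{m^2}^{\max})\mid\Wr(f,g;0)=0\}.
\]
We identify $\cN(L_{m^2})$ with $\C^2$ through the Cauchy data at $a$, so that $\ell\in\C\mathbb P^1$. For $0\le\Re(m)<1$ we have $H_m=H(m,\C\varphi_m)$.

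The definition of $G_\to$ gives $\Wr(f,G_\to g;0)=0$ whenever $g$ is square integrable near $0$. Hence $\Wr(f,U_m(k)f_1;0)=\Wr(f,f_1)$ for $f_1\in\cN(L_{m^2})$. A solution of \eqref{eigen} therefore satisfies the boundary condition if and only if it is a multiple of $U_m(k)f$.

We also need the Jost solution $w_m(x,k)\sim\e^{-kx}$, $x\to\infty$. It is regular in $(m,k)$ for $m\in\C$, $\Re(k)\ge0$, $k\ne0$ \cite[Propositions 4.5, 4.6]{DF}. Fix $k$ with $\Re(k)>0$. The Volterra equations on $[1,\infty[$ show that $|w_m|\le C\e^{-\Re(k)x}$ there, and that solutions with bounded Cauchy data at $1$ are bounded by $C\e^{\Re(k)x}$. Both bounds are locally uniform in $m$. Only the multiples of $w_m$ are square integrable near $\infty$.

\subsection{Holomorphic families}

\begin{proposition}\label{prop:hol}
The family $H(m,\ell)$ is holomorphic on $\{|\Re(m)|<1\}\times\C\mathbb P^1$, and $H_m$ is holomorphic on $\{\Re(m)>0\}$. Each of these operators has a dense resolvent set.
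\end{proposition}

\begin{proof}
Let $K=H(m,\C f)$ and $u=U_m(k)f$ in the first case. Let $K=H_m$ and $u=\varphi_m(\cdot,k)$ in the second. In both cases $u$ is nonzero and entire in $k^2$. Set $w=w_m(\cdot,k)$ and $W(k)=\Wr(w,u)$.

The function $W$ does not vanish identically on $\{\Re(k)>0\}$. Otherwise, by continuity, the single function $u$ belonging to $k^2=-1$ would be proportional to both $w_m(\cdot,\i)\sim\e^{-\i x}$ and $w_m(\cdot,-\i)\sim\e^{\i x}$. So the zeros of $W$ in $\{\Re(k)>0\}$ are isolated.

Fix $k$ with $\Re(k)>0$ and $W(k)\ne0$. Consider the kernel
\begin{equation}\label{res}
G(x,y)=\frac1{W(k)}\,u\big(\min(x,y)\big)\,w\big(\max(x,y)\big).
\end{equation}
On $[1,\infty[^2$ it is bounded by $C\e^{-\Re(k)|x-y|}$. On the rest of $]0,\infty[^2$ it is square integrable. In the first case this follows from Lemma \ref{lem:green}(i), applied to $Q+k^2$. In the second case, \eqref{ab} and the same lemma give $|u(x)w(y)|\le Cx^{\frac12+\Re(m)}y^{-\frac12-\Re(m)}\le C$ for $x<y\le1$. These majorants can be chosen locally independent of the parameters $(m,f)$, resp.\ $m$, and the kernel is holomorphic in them. Thus $G$ is a holomorphic family of bounded operators.

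For $h\in L^2$ we have $(L_{m^2}+k^2)Gh=h$. If $|\Re(m)|<1$, then $W(k)Gh$ differs from a multiple of $u$ by $w\int_0^xuh-u\int_0^xwh$. The Wronskian of this expression with any element of $\cN(L_{m^2})$ vanishes at $0$. So $Gh\in\cD(K)$ in all cases.

Finally, an element of the kernel of $K+k^2$ is a multiple of both $u$ and $w$, hence zero. Therefore $G=(K+k^2)^{-1}$.
\end{proof}

Here is the converse.

\begin{proposition}\label{prop:conv}
Let $K_m$ be a holomorphic family of closed operators on a connected open set $\Omega$. Suppose that
\begin{equation}\label{between}
L_{m^2}^{\min}\subset K_m\subset L_{m^2}^{\max}
\end{equation}
on a nonempty open subset of $\Omega$. Then \eqref{between} holds on $\Omega$. Moreover, on $\Omega\cap\{|\Re(m)|<1\}$ we have $K_m=H(m,\ell(m))$ for a holomorphic map $\ell$ with values in $\C\mathbb P^1$.
\end{proposition}

\begin{proof}
On a disc where $R_m=(K_m-\lambda)^{-1}$ is holomorphic, \eqref{between} is equivalent to
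\[
R_m(L_{m^2}-\lambda)g=g,\qquad\big\langle(L_{m^2}-\lambda)g\,\big|\,R_mh\big\rangle=\langle g|h\rangle,\qquad g\in\cD_{\rm c},\ h\in L^2 .
\]
Both identities are holomorphic in $m$. Hence \eqref{between} propagates to all of $\Omega$.

Let $m_0\in\Omega$, $|\Re(m_0)|<1$. The resolvent set of $K_{m_0}$ is open, so for $m$ near $m_0$ we may take $\lambda=-k^2$ with $\Re(k)>0$. The function $w_m$ lies in the kernel of $L_{m^2}^{\max}+k^2$ and annihilates the range of $L_{m^2}^{\min}+k^2$. Both inclusions in \eqref{between} are therefore strict, and $K_m=H(m,\ell(m))$ for some line $\ell(m)$. We have $W(k)\ne0$, since otherwise $w_m$ would be an eigenfunction. So $R_m$ has the kernel \eqref{res}.

Choose $h\in L^2$ supported in $[1,\infty[$ with $\langle w_{m_0}|h\rangle\ne0$. For $m$ near $m_0$, the restriction of $R_mh$ to $]0,1[$ is a nonzero multiple of $u$. Consequently $(1+k^2G_\to)R_mh$ spans $\ell(m)$ on $]0,1[$, and it is holomorphic in $m$ with values in $L^2]0,1[$. Pair it with two fixed test functions that separate $h^1_{m_0}$ and $h^2_{m_0}$. By Cramer's rule, its coordinates in the basis $h_m^1,h_m^2$ are holomorphic near $m_0$.
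\end{proof}

\subsection{The perturbed Bessel operator with pure boundary conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume first that $\Omega\subset\{\Re(m)>-1\}$. By Propositions \ref{prop:hol} and \ref{prop:conv}, $H_m$ extends to $\Omega$ if and only if $\ell(m)=\C\varphi_m$ extends holomorphically. This means that $M(m):=\psi_m'(T)/\psi_m(T)$ extends meromorphically to $\Omega$.

Suppose that $S_Q$ is meromorphic on $\Omega$. By \eqref{conn}, so are the Cauchy data of $\varphi_m$, and hence so is $M$. For $\Re(m)<0$, the line $\ell(m)$ is spanned by $\tilde\varphi_m+S_Q(m)\varphi_{-m}$ away from the poles. By continuity it is spanned by $\varphi_{-m}$ at the poles. Since $\Wr(\tilde\varphi_m,\varphi_{-m})\ne0$, we have $H_m=H_{-m}$ exactly at the poles.

Conversely, suppose that $M$ is meromorphic on $\Omega$. In this paragraph $\alpha,\beta,\alpha^*,\beta^*$ are evaluated at $t=T$. Let $\gamma=\beta/\alpha$. By \eqref{psi},
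\[
M(m)+r(T)=-m\,\frac{1-\e^{2mT}\gamma(m)}{1+\e^{2mT}\gamma(m)} .
\]
So $\gamma$ extends meromorphically to $\Omega$. By \eqref{ab} it has no poles on the imaginary axis. On the axis, \eqref{det} gives $\alpha^*-\gamma\beta^*=1/\alpha\ne0$, and \eqref{refl} becomes
\begin{equation}\label{Sgamma}
S_Q=\frac{\gamma}{\alpha^*(\alpha^*-\gamma\beta^*)}-E .
\end{equation}
Each component of $\Omega\cap\{\Re(m)<0\}$ contains a half-disc centered on the axis, because $\Omega$ is connected. Hence the denominator vanishes identically on none of these components. The right hand side of \eqref{Sgamma} is thus meromorphic on $\Omega\cap\{\Re(m)<0\}$ and continuous up to the axis. By Morera's theorem it extends $S_Q$.

It remains to show that $H_m$ cannot extend to a set $\Omega$ meeting $\{\Re(m)\le-1\}$. Suppose that it does. Let $\Omega'$ be the component of $\Omega\cap\{\Re(m)>-1\}$ containing the right half-plane. It has a boundary point $m_0\in\Omega$ with $\Re(m_0)=-1$. The resolvent set of $H_{-m_0}$ is dense, so it meets that of $H_{m_0}$. Hence, for some $\lambda$, both $(H_m-\lambda)^{-1}$ and $(H_{-m}-\lambda)^{-1}$ are holomorphic on a disc $D$ centered at $m_0$.

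For $\Re(m)\le-1$, Proposition \ref{prop:conv} gives $H_m=L_{m^2}^{\max}=H_{-m}$. The two resolvents therefore coincide on all of $D$. By the first part of the proof, applied to $\Omega'$, all points of $D\cap\Omega'$ near $m_0$ are poles of $S_Q$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
(i) The functions $S_Q$ and $S_{Q+k^2}-S_{k^2}$ are regular on $\{\Re(m)\ge-\frac\varepsilon2\}$. For $\varepsilon=0$ this is clear, and for $\varepsilon>0$ it is Theorem \ref{thm:symbol}(i). The claim about $u_m$ follows from \eqref{conn} for $Q+k^2$ and from Lemma \ref{lem:k}.

By \eqref{conn}, the Cauchy data of $\varphi_m$ are regular on the same half-plane. They do not vanish, because $\Wr(\varphi_m,\varphi_{-m})=-2m\neq0$ for $\Re(m)<0$. Now apply Proposition \ref{prop:hol}.

(ii) An integration by parts shows that $2m\int_0^a\sigma_Qx^{2m-1}\d x+\cM Q(m)$ is entire. The integral and $\cM Q$ are both holomorphic near $m=0$, so they have the same singularities. Moreover $F_Q^{(1)}+F_Q^{(2)}=\sigma_{\tilde Q}$ with $\tilde Q=Q-x^{-2}\sigma_Q^2$. It remains to use Theorem \ref{thm:symbol}(ii) with $n=1,2$, and Theorem \ref{thm:main}(ii).
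\end{proof}

\section{Perturbations with prescribed singularities}

In this section we invert the map $Q\mapsto F_Q$ and draw the consequences.

\subsection{Construction of the perturbation}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\omega(t)=\e^{\varepsilon t}(1+t)^2$. Lemma \ref{lem:arak} provides a smooth function $F$ on $[0,\infty[$ such that all derivatives of $F$ are integrable with the weight $\omega$, and $\int_0^\infty F\e^{-2mt}\d t-g(m)$ is entire. If $g(\bar m)=\overline{g(m)}$, we replace $F$ by its real part. Choose $T\ge0$ with $\|F\|<\frac18$.

By \eqref{contr}, for every $F_1$ with $\|F_1\|<\frac18$ the map $r\mapsto F_1-\Phi(r)$ is a contraction of $\mathbb B$. Let $\Theta(F_1)$ be its fixed point. The iterates starting at $0$ have norm at most $2\|F_1\|<\frac14$. They are holomorphic in $F_1$ and converge uniformly. Thus $\Theta$ is holomorphic, and in particular infinitely differentiable. It commutes with left translations and preserves real functions.

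Set $r=\Theta(F)$. The map $[0,\infty[\,\ni h\mapsto F(\cdot+h)\in L^1]T,\infty[$ is infinitely differentiable. So is $h\mapsto r(\cdot+h)=\Theta(F(\cdot+h))$. Hence all distributional derivatives of $r$ are integrable, and $r$ is smooth and bounded. By \eqref{bilip},
\[
\|r\|_\omega\le2\|F\|_\omega,\qquad
\|r(\cdot+h)-r\|_\omega\le2\|F(\cdot+h)-F\|_\omega\le2h\|F'\|_\omega .
\]
Fatou's lemma gives $\|r'\|_\omega<\infty$. Therefore $q:=r^2-r'$ satisfies $\|q\|_\omega<\infty$.

Let $Q(x)$ be $x^{-2}q(-\ln x)$ multiplied by a real smooth cutoff, equal to $1$ near $0$ and to $0$ for $x\ge\frac12\e^{-T}$. Then $Q\in\sL_{\varepsilon,\ln^2}$. By the uniqueness in Lemma \ref{lem:ric}, the Riccati solution of $Q$ equals $r$ for large $t$. So $F_Q(\e^{-t})=F(t)$ for large $t$, and $S_Q-g$ is entire.
\end{proof}

\subsection{Natural boundaries}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
(i) Apply Theorem \ref{thm:real} to
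\[
g(m)=\sum_{n\ge1}2^{-5n}\e^{-2^n(2m+\varepsilon)} .
\]
By Hadamard's gap theorem, the line $\Re(m)=-\frac\varepsilon2$ is a natural boundary of $g$, and hence of $S_Q$. The claim about $H_m$ follows from Theorem \ref{thm:main}(ii).

By Lemma \ref{lem:k}, this line is also a natural boundary of $S_{Q+k^2}$. Fix $x>0$, and suppose that $u_m(x,k)$, or equivalently $\varphi_m(x,k)$, continues meromorphically across a segment $J$ of the line. The function $m\mapsto\varphi_{-m}(x,k)$ is regular on $\{\Re(m)\le0\}$. It is not identically zero, since $\Wr(\varphi_m,\varphi_{-m})=-2m$ on the imaginary axis. So it does not vanish on all of $J$; for $\varepsilon=0$ we use the reflection principle here. Near a point of $J$ where it is nonzero and where $\varphi_m(x,k)$ has no pole, formula \eqref{inverse} for $Q+k^2$ continues $S_{Q+k^2}$. This is a contradiction.

(ii) Choose $Z\subset\Omega\setminus P$ that has no accumulation point in $\Omega$ and accumulates at every point of $\partial\Omega$. By the Weierstrass theorem there is a meromorphic function $g$ on $\Omega$ whose zero set is $Z$ and whose set of poles is $P$. A larger connected open set contains a point of $\partial\Omega$, so $g$ has no meromorphic extension to such a set. Apply Theorems \ref{thm:real} and \ref{thm:main}(ii).
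\end{proof}

\subsection{Examples}

\begin{example}
For $\varepsilon>0$ there are explicit counterexamples. Let $0\le\xi\in C_{\rm c}^\infty]0,1[$, $\xi\ne0$, and
\[
Q(x)=x^{\varepsilon-2}\sum_{n\ge1}n^{-2}\xi(-\ln x-2^n).
\]
Then $0\le Q\in\sL_\varepsilon$. With $z=2m+\varepsilon$,
\[
\cM Q(m)=\Big(\int_0^1\xi(t)\e^{-zt}\d t\Big)\sum_{n\ge1}n^{-2}\e^{-2^nz}.
\]
So $\Re(m)=-\frac\varepsilon2$ is a natural boundary of $\cM Q$, and of $S_Q$. For $\varepsilon=1$ we obtain an integrable potential with $0\le Q(x)\le C/x$ for which $H_m$ stops at $\Re(m)=-\frac12$.
\end{example}

\begin{example}\label{ex:sharp}
Let $\varepsilon>0$ and $\tau(t)=t^{-3}\e^{-\varepsilon t}\sin(t^2)$ for large $t$. Then $Q\in\sL_\varepsilon$. A rotation of the contour by $\pm\frac\pi4$ shows that $\int_1^\infty t^{-j}\e^{\pm\i ct^2-zt}\d t$ is entire in $z$ for $c>0$. Therefore $\cM Q$ is entire, while
\[
\cM(x^{-2}\sigma_Q^2)(m)-\frac12\int_1^\infty t^{-6}\e^{-2(m+\varepsilon)t}\d t
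\]
is entire as well. The last integral has a logarithmic branch point at $m=-\varepsilon$. By Theorem \ref{thm:symbol}(ii), so does $S_Q$. Thus $\cM Q$ does not decide the continuation in any half-plane larger than $\{\Re(m)>-\varepsilon\}$.
\end{example}

\begin{example}
Let $Q_1(x)=\sum_{j=1}^Jb_jx^{\gamma_j-2}$ near $0$, with $b_j\in\C$ and $\Re(\gamma_j)>0$. The classical Frobenius method gives
\[
\varphi_m=x^{\frac12+m}\sum_{n\in\mathbb N_0^J}c_nx^{n\cdot\gamma},\qquad c_0=1,\qquad(n\cdot\gamma)(n\cdot\gamma+2m)c_n=\sum_{j:\,n_j\ge1}b_jc_{n-e_j}.
\]
For $m$ in a compact set, the factor in front of $c_n$ has modulus at least $c|n|^2$, except for finitely many $n$. So the series is meromorphic in $m\in\C$, and so is $S_{Q_1}$. By Theorems \ref{thm:symbol}(i) and \ref{thm:main}(ii), $H_m$ is holomorphic on all of $\{\Re(m)>-1\}$ whenever $Q-Q_1$ is bounded near $0$.
\end{example}

\appendix
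\section{Technical lemma}

We need Arakelyan's theorem for a half-plane: a function regular on $\{\Re(z)\ge0\}$ is a uniform limit there of entire functions \cite[Chapter IV]{Ga}. Applying it twice to gain decay, as we do below, is a standard device.

\begin{lemma}\label{lem:arak}
Let $\varepsilon$ and $g$ be as in Theorem \ref{thm:real}. There exists $F\in C^\infty[0,\infty[$ such that $|\partial_t^jF(t)|\le C_j\e^{-\varepsilon t}(1+t)^{-4}$ for all $j\ge0$, and $\int_0^\infty F(t)\e^{-2mt}\d t-g(m)$ is entire.
\end{lemma}

\begin{proof}
Write $g(m)=g_1(z)$ with $z=2m+\varepsilon$. Choose entire functions $h_1$ and then $h_2$ such that
\[
\big|h_1-\sqrt{z+1}\big|\le1,\qquad\big|\e^{h_1}g_1^{(4)}-h_2\big|\le1,\qquad\Re(z)\ge0 .
\]
Then $D:=g_1^{(4)}-\e^{-h_1}h_2$ satisfies $|D(z)|\le\e^{1-|z|^{1/2}/2}$ for $\Re(z)\ge0$. Set
\[
g_0(z):=\frac16\int_0^\infty y^3D(z+y)\,\d y .
\]
We have $g_0^{(4)}=D$, so $g_1-g_0$ is entire. The functions $g_0,\dots,g_0^{(4)}$ are regular on the half-plane and decay there faster than any power of $|z|$.

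Consequently $f(t):=\frac1{2\pi}\int_{\mathbb R}g_0(\i y)\e^{\i yt}\d y$ is smooth. Four integrations by parts give $|\partial_t^jf(t)|\le C_j(1+|t|)^{-4}$. A shift of the contour to the right shows that $f=0$ for $t<0$. By Fourier inversion and the reflection principle, $g_0(z)=\int_0^\infty f(t)\e^{-zt}\d t$. Take $F(t)=\e^{-\varepsilon t}f(t)$.
\end{proof}

\end{document}
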